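# Sharp existence thresholds for fast diffusion with nonlocal attraction on Cartan–Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Fetecau and Park gave a necessary condition and a sufficient condition for the existence of ground states of the fast diffusion free energy on a Cartan–Hadamard manifold. The two conditions are far apart, even on hyperbolic space. We determine the threshold. For submultiplicative potentials we prove a necessary and sufficient integral test, which needs no lower curvature bound. On every pinched negatively curved manifold we find the critical diffusion exponent for an arbitrary attractive potential. For unbounded curvature we obtain explicit matching conditions. When the curvature grows like a power of the distance, the threshold lies strictly below the known sufficient condition, and symmetric test measures do not detect it.

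## 1. Introduction

### 1.1 Setting

Let $M$ be a Cartan–Hadamard manifold of dimension $n\ge2$, with distance $d$, sectional curvature $K$ and a fixed point $o$. We write $r_x=d(o,x)$, $B(z,R)$ for a closed ball, $B_R=B(o,R)$, and $|A|$ for the volume of a Borel set $A$.

Throughout, $0<q<1$ and $h:[0,\infty)\to\mathbb R$ is non-decreasing and lower semicontinuous. For a probability measure $\mu$ with absolutely continuous part $\rho\,dV$, the free energy is
$$E[\mu]=-\frac1{1-q}\int_M\rho^q\,dV+\frac12\iint h(d(x,y))\,d\mu(x)\,d\mu(y).$$
We set $E[\mu]=+\infty$ if the double integral diverges. As in [CFP], we minimize over
$$\mathcal P_o=\Big\{\mu:\ \int r_x\,d\mu<\infty,\quad \int\log_ox\,d\mu(x)=0\Big\}.$$
Some constraint is needed. If $K\to-\infty$ at infinity, unit balls have unbounded volume, so without a constraint the infimum is $-\infty$ for every $h$.

We use two phrases in the following sense.

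- *Ground states exist*: $E$ is bounded below on $\mathcal P_o$, and every minimizing sequence has a subsequence converging weakly to a minimizer in $\mathcal P_o$.
- *$E$ is unbounded*: $E\to-\infty$ along a sequence in $\mathcal P_o$ of bounded, compactly supported densities.

Put
$$H=2+h-h(0)\ge2,\qquad s=\frac q{1-q},\qquad \lambda_*=\frac{n-1}{s}.$$
For a function $c\ge0$ on $[0,\infty)$, put $\Phi(r)=\int_0^r\sqrt c$.

### 1.2 Previous results

On $\mathbb R^n$ with $h=r^\lambda$, $\lambda>0$, the energy is bounded below exactly when $q>n/(n+\lambda)$. This is due to Carrillo, Delgadino, Dolbeault, Frank and Hoffmann [CDDFH], after partial results in [CDP]. Fetecau and Park treat linear diffusion on Cartan–Hadamard manifolds in [FP1] and fast diffusion on the sphere in [FP2].

For the present problem, the best results I know of are those of Carrillo, Fetecau and Park [CFP]. In both, $c$ is positive and continuous.

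- **Existence** [CFP, Theorems 5.1 and 6.2]. Suppose $K\ge-c(r_x)$ with $c$ non-decreasing. A minimizer exists if $\liminf_{r\to\infty} h(r)e^{-\lambda\Phi(r)}>0$ for some $\lambda>\lambda_*$.
- **Nonexistence** [CFP, Theorems 3.1 and 6.1]. Suppose $K\le-c(r_x)$ and $c'/c^{3/2}\to0$, where $c'$ is the upper derivative. The infimum over all probability measures is $-\infty$ if
$$h(r)=o\big(e^{(1-\varepsilon)q\lambda_*\Phi(r/2-\delta)}\big)$$
for some $0<\varepsilon<1$ and $\delta>0$. For constant $c$ one may take $\varepsilon=0$.

On hyperbolic space $\mathbb H^n$ these exponents differ by the factor $2/q$. The gap widens when the curvature varies or is unbounded.

### 1.3 New results

Call a positive function $F$ *submultiplicative* if $F(r+t)\le CF(r)F(t)$ for all $r,t\ge0$. Call it *superpolynomial* if $F(r)/r^k\to\infty$ for every $k$. Put
$$I(F)=\int_MF(r_x)^{-s}\,dV(x).$$

**Theorem A (integral test).** *Let $M$ be any Cartan–Hadamard manifold.*

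*(a) If $H\le F$ for a non-decreasing submultiplicative $F$ with $I(F)=\infty$, then $E$ is unbounded.*

*(b) Ground states exist in each of the following cases.*

- *(i) $H\ge F$ for a positive, convex, non-decreasing $F$ with $F(r)/r\to\infty$ and $I(F)<\infty$.*
- *(ii) $H$ is superpolynomial, $I(H)<\infty$, and either $H(r+1)\le CH(r)$ or the Ricci curvature is bounded below.*

*(c) Suppose that $R\mapsto|B_R|$ is superpolynomial and $H$ is submultiplicative. Then*
$$\text{ground states exist}\iff\inf_{\mathcal P_o}E>-\infty\iff I(H)<\infty .$$

For general potentials the integral test is not the right criterion, as Corollary 2 will show. The right one involves two scales, a radius and a diameter. Define
$$\mathcal V(R,D)=\sup\{|A|:\ A\subset B_R,\ \operatorname{diam}A\le D\},\qquad G(R,D)=\max\{H(R),\,H(D)^{1/2}\}.$$
We use the hypothesis

**(N)** $K\le-\kappa^2$ outside a compact set, for some $\kappa>0$.

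**Theorem B (the critical exponent).** *Assume (N). Assume also that the Ricci curvature is bounded below, or that $\log H(r+1)/\log H(r)\to1$. Let*
$$\Gamma=\limsup_{R\to\infty}\ \sup_{R\le D\le2R}\frac{\log\mathcal V(R,D)}{\log G(R,D)}\in[0,\infty].$$
*Ground states exist if $q/(1-q)>\Gamma$, and $E$ is unbounded if $q/(1-q)<\Gamma$.*

In particular, on a pinched negatively curved manifold Theorem B applies to every $h$.

Call $c:[0,\infty)\to[0,\infty)$ a *profile* if it is continuous, non-decreasing, not identically zero, and $\log c(r)=o(\Phi(r))$ as $r\to\infty$. The last property follows by integration from the condition $c'/c^{3/2}\to0$ of [CFP].

**Theorem C (matching curvature conditions).** *Let $c$ be a profile, let $h$ be arbitrary, and put*
$$\Lambda=\liminf_{R\to\infty}\ \inf_{R\le D\le2R}\frac{\log G(R,D)}{\Phi(R)-\Phi(R-D/2)}.$$

*(a) If (N) holds, $\mathrm{Ric}\ge-(n-1)c(r_x)$ outside a compact set, and $\Lambda>\lambda_*$, then ground states exist.*

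*(b) If $K\le-c(r_x)$ outside a compact set and $\Lambda<\lambda_*$, then $E$ is unbounded.*

*(c) Suppose $K\sim-c$, meaning that $-K/c(r_x)\to1$ uniformly as $r_x\to\infty$. Then ground states exist if $\Lambda>\lambda_*$, and $E$ is unbounded if $\Lambda<\lambda_*$.*

**Corollary 1.** *Suppose that $|B_r|\asymp r^we^{vr}$ and $h(r)\asymp r^\beta e^{\lambda r}$ for large $r$, where $v,\lambda>0$, $w\ge0$ and $\beta\in\mathbb R$. Ground states exist if*
$$s\lambda>v,\qquad\text{or}\qquad s\lambda=v\ \text{ and }\ s\beta>w+1.$$
*In all other cases $E$ is unbounded.*

On $\mathbb H^n$ we have $v=n-1$ and $w=0$. Every symmetric space of noncompact type satisfies the volume hypothesis, with $v$ the volume entropy and $w=(\operatorname{rank}-1)/2$ [Kn].

**Corollary 2.** *Let $c(r)=r^k$ with $k>0$. Suppose $K\sim-c$ and $\log h\sim\lambda\Phi$ with $\lambda>0$. Put*
$$\theta_k=1-\big(1-2^{-k/(k+2)}\big)^{(k+2)/2}\in(2^{-k/2},1).$$

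*(a) Ground states exist if $\lambda>\theta_k\lambda_*$, and $E$ is unbounded if $\lambda<\theta_k\lambda_*$.*

*(b) For $\theta_k\lambda_*<\lambda<\lambda_*$, ground states exist although $I(H)=\infty$.*

*(c) For $2^{-k/2}\lambda_*<\lambda<\theta_k\lambda_*$, $E$ is unbounded, but it is bounded below on the measures in $\mathcal P_o$ that are invariant under the reflection $\iota(x)=\exp_o(-\log_ox)$.*

The table compares the old and new ranges of $\lambda$ in three examples.

| Manifold and potential | Unbounded by [CFP] | Existence by [CFP] | Threshold |
|---|---|---|---|
| $\mathbb H^n$, $h=e^{\lambda r}$ | $\lambda<q\lambda_*/2$ | $\lambda>\lambda_*$ | $\lambda_*$ |
| Complex hyperbolic space, $-4\le K\le-1$, $h=e^{\lambda r}$ | $\lambda<q\lambda_*/2$ | $\lambda>2\lambda_*$ | $\frac n{n-1}\lambda_*$ |
| $K\sim-r^2$, $h=e^{\lambda r^2/2}$ | $\lambda<q\lambda_*/4$ | $\lambda>\lambda_*$ | $(\sqrt2-\frac12)\lambda_*$ |

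The values of $\Gamma$ and $\Lambda$ cannot decide the cases of equality in Theorems B and C. Indeed, by Corollary 1 both outcomes occur on $\mathbb H^n$ for $h\asymp r^\beta e^{\lambda_*r}$. Theorem A decides these cases for submultiplicative $H$. We do not decide them for general $H$.

Two ideas are taken from earlier work. The barycentre inequality in Lemma 2.1(a) is [CFP, Proposition 4.1]. The use of test measures with a heavy core and a light tail, together with the weighted Hölder (Carlson–Levin) estimate, follows [CDDFH, Section 2]. The main new ingredients are the matching two-scale estimates of Section 5.

## 2. Barycentres and the direct method

Write
$$S(\mu)=\int\rho^q\,dV,\qquad Q(\mu)=\iint H(d(x,y))\,d\mu(x)\,d\mu(y)\ge2.$$
Up to an additive constant, $E=-S/(1-q)+Q/2$. Fix $p=(1+q)/2\in(q,1)$. By Hölder's inequality,
$$\int_A\rho^q\,dV\le\mu(A)^q|A|^{1-q}.\tag{2.1}$$

In polar coordinates $x=\exp_o(r\xi)$, write $dV=J(r,\xi)\,dr\,d\xi$. We use the following standard comparison facts [BH, Ch].

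- $d(x,y)\ge|\log_ox-\log_oy|$.
- For $0<\tau\le1$, the map $x\mapsto\exp_o(\tau\log_ox)$ is $\tau$-Lipschitz.
- $J$ is non-decreasing in $r$, and every unit ball has at least the Euclidean volume $\omega_n$.
- If the Ricci curvature is bounded below, then
$$\partial_r\log J\le C+(n-1)/r.\tag{2.2}$$

**Lemma 2.1.** *Let $\mu\in\mathcal P_o$ with $Q(\mu)<\infty$.*

*(a) If $0\le F\le H$ is convex and non-decreasing, then $\int F(r_x)\,d\mu\le Q(\mu)$.*

*(b) If $H$ is superpolynomial, there is $C_0=C_0(H,q)\ge1$ such that for $0<\delta\le1$,*
$$\int_{r_x\ge\delta}H(r_x-\delta)\,d\mu(x)\le C_0\,\delta^{-2}Q(\mu)^{p/q}.$$

*Proof.* For every $x$,
$$\int d(x,y)\,d\mu(y)\ge\Big|\int(\log_ox-\log_oy)\,d\mu(y)\Big|=r_x.\tag{2.3}$$
By Jensen's inequality, $\int H(d(x,y))\,d\mu(y)\ge F(r_x)$. Integrating in $x$ gives (a).

For (b), choose an integer $k\ge1$ with $1+1/k\le p/q$, and let $m_2=\int(1+r_y)^2d\mu(y)$. Since $(1+r)^{2k}\le CH(r)$, part (a) and Jensen's inequality give $m_2\le (CQ)^{1/k}$.

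Fix $x$ with $r_x\ge\delta$ and put $Z(y)=d(x,y)-r_x+\delta$. Then $\int Z\,d\mu\ge\delta$ by (2.3), and $Z(y)\le1+r_y$. Hence
$$\delta\le\int_{Z>0}(1+r_y)\,d\mu(y)\le m_2^{1/2}\mu(Z>0)^{1/2}.$$
It follows that $\int H(d(x,y))\,d\mu(y)\ge\delta^2m_2^{-1}H(r_x-\delta)$. Now integrate in $x$. ∎

**Lemma 2.2.** *Suppose $H(r)/r\to\infty$. Suppose there is a function $\varepsilon(L)\to0$ such that, for all large $L$ and all $\mu\in\mathcal P_o$ with $Q(\mu)<\infty$,*
$$\int_{r_x>L}\rho^q\,dV\le\varepsilon(L)\,Q(\mu)^p.\tag{2.4}$$
*Then ground states exist.*

*Proof.* By (2.1) and (2.4), $S\le C+CQ^p$. Since $p<1$ and $E[\delta_o]<\infty$, the infimum is finite, and $Q$ is bounded along any minimizing sequence $(\mu_j)$.

The function
$$F(r)=\sup_{k\ge0}\Big(kr-\sup_{u\ge0}\big(ku-H(u)\big)\Big)$$
is positive, convex, non-decreasing and superlinear, and $F\le H$. By Lemma 2.1(a), $\int F(r_x)\,d\mu_j$ is bounded. So $(\mu_j)$ is tight and $r_x$ is uniformly integrable. A subsequence therefore converges weakly to some $\mu\in\mathcal P_o$. Since $H\circ d$ is positive and lower semicontinuous, $Q(\mu)\le\liminf Q(\mu_j)$.

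The functions $\rho_j^q$ are bounded in the reflexive space $L^{1/q}(M)$. Along a further subsequence they converge weakly to some $f\ge0$. For $0\le\chi\in C_c(M)$, convexity gives
$$\int\chi f^{1/q}\,dV\le\liminf\int\chi\rho_j\,dV\le\int\chi\,d\mu.$$
Thus $f^{1/q}dV\le\mu$, and so $f\le\rho^q$ almost everywhere. Consequently
$$\lim_j\int_{B_L}\rho_j^q\,dV=\int_{B_L}f\,dV\le S(\mu).$$
Using (2.4) and letting $L\to\infty$, we get $\limsup S(\mu_j)\le S(\mu)$. Hence $\mu$ is a minimizer. ∎

## 3. Proof of Theorem A

**(a)** For $L\ge1$, put
$$I_L=\int_{B_L}F(r_x)^{-s}\,dV,\qquad \nu=I_L^{-1}F(r_x)^{-1/(1-q)}\mathbf 1_{B_L}\,dV.$$
Then $\int F(r_x)\,d\nu=1$. Since $F\ge2$, the mass $m$ of $\nu$ is at most $1/2$.

Let $\sigma$ be the image under $\exp_o$ of the uniform probability measure on the unit ball of $T_oM$. With $\iota(x)=\exp_o(-\log_ox)$, put
$$\mu=(1-2m)\sigma+\nu+\iota_\#\nu.$$
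This probability measure has a bounded, compactly supported density. It is $\iota$-invariant, so it lies in $\mathcal P_o$. Since $H(d(x,y))\le F(r_x+r_y)\le CF(r_x)F(r_y)$, we have
$$Q(\mu)\le C(F(1)+2)^2,\qquad S(\mu)\ge I_L^{1-q}.$$
As $L\to\infty$, $I_L\to\infty$, and so $E[\mu]\to-\infty$.

**(b)** For any positive weight $W$, Hölder's inequality gives
$$\int_{r_x>L}\rho^q\,dV\le\Big(\int_{r_x>L}W\,d\mu\Big)^q\Big(\int_{r_x>L}W^{-s}\,dV\Big)^{1-q}.$$
In case (i), take $W=F(r_x)$ and use Lemma 2.1(a).

In case (ii), take $W=H(r_x-1)$ and use Lemma 2.1(b) with $\delta=1$. Here
$$\int_{r_x>2}H(r_x-1)^{-s}\,dV\le C\,I(H)<\infty.$$
This is clear if $H(r+1)\le CH(r)$. If the Ricci curvature is bounded below, it holds because (2.2) gives $J(r+1,\xi)\le CJ(r,\xi)$ for $r\ge1$.

In both cases (2.4) holds, and Lemma 2.2 applies.

**(c)** If $I(H)=\infty$, apply (a) with $F=H$. If $I(H)<\infty$, then $H(R)^s\ge|B_R|/I(H)$, so $H$ is superpolynomial. Submultiplicativity gives $H(r+1)\le CH(r)$, so (b)(ii) applies. ∎

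## 4. Radial geometry

For a profile $c$ write $a=\sqrt c$. For $r\ge t>0$, let $P_t(\exp_o(r\xi))=\exp_o(t\xi)$ denote radial projection. The two lemmas of this section are standard comparison arguments, in the form we need.

**Lemma 4.1.** *Let $c$ be a profile, and let $r_0>0$ with $c(r_0)>0$.*

*(a) Suppose $K\le-c(r_x)$ for $r_x\ge r_0$. Let $t\ge r_0$, and let $\phi''=c\phi$, $\phi(t)=1$, $\phi'(t)=0$. At radius $r\ge t$,*
$$\|dP_t\|\le\frac1{\phi(r)},\qquad J(r,\xi)\ge\phi(r)^{n-1}J(t,\xi),\qquad \phi(r)\ge\frac{a(t)}{2a(r)}e^{\Phi(r)-\Phi(t)}.$$

*(b) Suppose $\mathrm{Ric}\ge-(n-1)c(r_x)$ for $r_x\ge r_0$. For $r\ge t\ge r_0+1$,*
$$J(r,\xi)\le r^{n-1}e^{(n-1)(\Phi(r)-\Phi(t))}J(t,\xi).$$

*Proof.* (a) Let $Y\not\equiv0$ be a normal Jacobi field along a ray from $o$, with $Y(0)=0$. The Jacobi equation gives $|Y|''\ge-K|Y|$. Hence $|Y|'\ge0$ everywhere, and $|Y|''\ge c|Y|$ on $[t,\infty)$.

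So $|Y|'\phi-|Y|\phi'$ is non-negative at $t$ and non-decreasing afterwards. Therefore $|Y(r)|\ge\phi(r)|Y(t)|$. Since $dP_t$ maps $Y(r)$ to $Y(t)$ and annihilates the radial direction, the first two bounds follow.

As $c$ is non-decreasing,
$$\phi'(r)^2=\int_t^r2c\phi\phi'\le c(r)\phi(r)^2.$$
Thus $f=\phi'+a\phi$ satisfies $f\le2a\phi$. In the sense of Stieltjes measures, $df=af\,dr+\phi\,da\ge af\,dr$. Hence $f(r)\ge a(t)e^{\Phi(r)-\Phi(t)}$, which gives the third bound.

(b) The function $g=\partial_r\log J/(n-1)$ satisfies the Riccati inequality $g'+g^2\le c$ on $[r_0,\infty)$. Fix $r>r_0$. On $(r_0,r]$, the function $\bar g(\tau)=a(r)+1/(\tau-r_0)$ satisfies $\bar g'+\bar g^2\ge c$, and it tends to $+\infty$ at $r_0$. By comparison, $g(r)\le a(r)+1/(r-r_0)$. Integrating this inequality gives (b). ∎

Under (N), fix $r_0>0$ with $K\le-\kappa^2$ for $r_x\ge r_0$, and put
$$r_1=r_0+1,\qquad b_0=\max\{\pi/\kappa,\,2r_1\},\qquad b=9+2b_0.$$
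Lemma 4.1(a) then holds with $\phi(r)=\cosh\kappa(r-t)$. In particular, for large $R$ and all $D\ge R$,
$$\mathcal V(R,D)\ge|B_{R/2}|\ge e^{\kappa R/3}.\tag{4.1}$$

**Lemma 4.2.** *Assume (N). Let $r_x,r_y\ge u\ge r_1$ and $d(x,y)\le D$. Put $t=\max\{u-D/2,\,r_1\}$. Then $d(P_tx,P_ty)\le b_0$.*

*Proof.* If $t=r_1$, the distance is at most $2r_1$. Otherwise, let $\gamma:[-\ell/2,\ell/2]\to M$ be the unit speed geodesic from $x$ to $y$, so that $\ell\le D$. By the triangle inequality,
$$r_{\gamma(\tau)}\ge u-(\ell/2-|\tau|)\ge t+|\tau|.$$
By Lemma 4.1(a), the length of $P_t\circ\gamma$ is at most $\int_{\mathbb R}d\tau/\cosh\kappa\tau=\pi/\kappa$. ∎

## 5. The two-scale estimates

The first proposition shows that a set at radius about $R$ with diameter $D$ can carry mass about $1/G(R,D)$ at bounded cost. The second shows that no measure does substantially better.

**Proposition 5.1.** *Let $R\ge1$ and $0<\delta\le1$. Let $A\subset B_{R-\delta}$ have positive volume and diameter at most $D$. Suppose*
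$$0<m\le\min\{1/G(R,D),\ \delta/(4R)\}.$$
*Then there is $\mu\in\mathcal P_o$ with a bounded, compactly supported density such that*
$$Q(\mu)\le H(2)+3,\qquad S(\mu)\ge m^q|A|^{1-q}.$$

*Proof.* Put
$$\nu=\frac m{|A|}\mathbf 1_A\,dV,\qquad \zeta=-\frac1{1-m}\int\log_ox\,d\nu(x).$$
Then $|\zeta|\le2mR\le\delta/2$. Let $\sigma$ be the image under $\exp_o$ of the uniform probability measure on the ball of centre $\zeta$ and radius $\delta/2$ in $T_oM$. Then $\sigma$ is supported in $B_\delta$, and $\mu=(1-m)\sigma+\nu$ lies in $\mathcal P_o$.

Points of $B_\delta$ and points of $A$ are at distance at most $R$. So
$$Q(\mu)\le H(2)+2mH(R)+m^2H(D)\le H(2)+3.$$
The bound on $S$ follows from $\mu\ge\nu$. ∎

**Proposition 5.2.** *Assume (N), and let $H$ be superpolynomial. Let $R\ge r_1$, $0<\delta\le1$ and $R+\delta\le R'\le R+2$. Put $T=\{R+\delta\le r_x\le R'\}$. For every $\mu\in\mathcal P_o$ with $Q(\mu)<\infty$,*
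$$\int_T\rho^q\,dV\le(R+1)\,(C_0\delta^{-2})^q\,Q(\mu)^p\sup_{R\le D\le2R}\frac{\mathcal V(R',D+b)^{1-q}}{G(R,D)^q}.$$

*Proof.* We may assume $\mu(T)>0$. Put $X=C_0\delta^{-2}Q^{p/q}$, so that $X\ge Q^{1/2}$. Lemma 2.1(b) gives
$$\mu(T)\le X/H(R).\tag{5.1}$$
By averaging over $T$, there is a point $x_*\in T$ with
$$\mu(T)\int_TH(d(x_*,y))\,d\mu(y)\le Q.\tag{5.2}$$

For integers $0\le i\le\lfloor R\rfloor$, put $D_i=R+i$ and
$$A_0=\{y\in T:\ d(x_*,y)\le D_0+5\},\qquad A_i=\{y\in T:\ D_i\le d(x_*,y)\le D_i+5\}\quad(i\ge1).$$
These sets cover $T$, because $\operatorname{diam}T\le2R+4$.

*Mass of $A_i$.* For $i\ge1$, (5.2) gives $\mu(A_i)^2H(D_i)\le Q$. Together with (5.1), this yields
$$\mu(A_i)\le X/G(R,D_i).$$
The same bound holds for $i=0$ by (5.1), since $G(R,R)=H(R)$.

*Volume of $A_i$.* Put $t=\max\{R-(D_i+5)/2,\,r_1\}$. By Lemma 4.2, $P_t(A_i)\subset B(P_tx_*,b_0)$. Hence
$$\operatorname{diam}A_i\le2(R+2-t)+2b_0\le D_i+b.$$
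So $|A_i|\le\mathcal V(R',D_i+b)$.

Apply (2.1) to each $A_i$ and sum over $i$. ∎

## 6. Proof of Theorem B

Either hypothesis of the theorem lets us absorb bounded shifts of $R$ and $D$. Fix $\ell>0$.

If $\log H(r+1)/\log H(r)\to1$, then, uniformly in $D\ge R$,
$$\log G(R+\ell,D+\ell)=(1+o(1))\log G(R,D)\qquad(R\to\infty).\tag{6.1}$$

If the Ricci curvature is bounded below, then
$$\mathcal V(R+\ell,D+\ell)\le C_\ell\,\mathcal V(R,D)\qquad(D\ge R\ge\ell).\tag{6.2}$$
To prove (6.2), put $\tau=R/(R+\ell)\ge1/2$. The map $x\mapsto\exp_o(\tau\log_ox)$ sends $B_{R+\ell}$ onto $B_R$. It sends a set of diameter at most $D+\ell$ to a set of diameter at most $\tau(D+\ell)\le D$. By (2.2), its Jacobian $\tau J(\tau r,\xi)/J(r,\xi)$ is at least $\tau^ne^{-C\ell}$ on $B_{R+\ell}$. This gives (6.2).

**Existence.** Choose $\Gamma<\gamma'<\gamma<s$. For large $R$ and $R\le D\le2R$ we have $\mathcal V(R,D)\le G(R,D)^{\gamma'}$. Taking $D=R$ and using (4.1), we see that $H$ grows at least exponentially. By (6.1) or (6.2), for large $R$,
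$$\mathcal V(R+b,D+b)\le G(R,D)^\gamma\qquad(R\le D\le2R).$$
Apply Proposition 5.2 with $R=j$, $\delta=1$ and $R'=j+2$. For large integers $j$, it gives
$$\int_{j+1\le r_x\le j+2}\rho^q\,dV\le C\,(j+1)\,H(j)^{-(1-q)(s-\gamma)}\,Q^p.$$
The coefficients of $Q^p$ are summable and independent of $\mu$. So (2.4) holds, and Lemma 2.2 applies.

**Unboundedness.** Choose $s<\gamma<\gamma'<\Gamma$. There are pairs $(R,D)$ with $R\to\infty$, $D\ge R$ and $\mathcal V(R,D)\ge G(R,D)^{\gamma'}$.

If (6.1) holds, replace $R$ by $R+1$. If instead (6.2) holds, replace $D$ by $D-1$, and use (4.1) to absorb the constant. In both cases we obtain pairs with $R\to\infty$, $D\ge R-1$ and
$$U:=\mathcal V(R-1,D)\ge G(R,D)^\gamma.$$

Put $m=U^{-1/\gamma}$. Then $m\le1/G(R,D)$, and (4.1) gives $m\le1/(4R)$ for large $R$. Choose $A\subset B_{R-1}$ with diameter at most $D$ and $|A|\ge U/2$. Proposition 5.1, with $\delta=1$, gives measures with bounded $Q$ and
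$$S\ge2^{q-1}U^{(1-q)(1-s/\gamma)}\to\infty.\qquad∎$$

## 7. Proof of Theorem C

Write $\Delta(R,D)=\Phi(R)-\Phi(R-D/2)$. In this section $R\to\infty$, and all error terms are uniform in $D\in[R,2R]$. Since $\Phi$ is convex with $\Phi(0)=0$, and $c$ is a profile,
$$\tfrac12\Phi(R)\le\Delta(R,D)\le\Phi(R),\qquad R=O(\Phi(R)),\tag{7.1}$$
$$a(3R/4)\le\frac{4\Phi(R)}R=o(\Phi(R)),\qquad\log(1+a(R))=o(\Phi(R)).\tag{7.2}$$
Take $r_0$ so large that $c(r_0)>0$ and the curvature hypotheses in use hold for $r_x\ge r_0$.

**Lemma 7.1.** *Under the curvature hypotheses of Theorem C(a), uniformly in $R'\in[R,R+2]$,*
$$\log\mathcal V(R',D+b)\le(n-1)\big(\Phi(R')-\Phi(R-D/2)\big)+o(\Phi(R)).$$

*Proof.* Let $A\subset B_{R'}$ have diameter at most $D+b$. Cover $B_{R'}$ by $B_{r_1+1}$ and at most $R+2$ shells $\{u\le r\le u+1\}$ with $r_1\le u\le R'-1$. It suffices to prove the bound for a nonempty intersection $A'$ of $A$ with one shell.

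Put $t=\max\{u-(D+b)/2,\,r_1\}$. For large $R$ we have $t\le R/2+1$. Pick $z\in P_t(A')$. By Lemma 4.2,
$$P_t(A')\subset\Sigma:=\{r=t\}\cap B(z,b_0).$$
Since $J$ is non-decreasing in $r$, $\operatorname{area}\Sigma\le|B(z,b_0+1)|$.

For large $R$ this ball lies in $B_{3R/4}$, where $\mathrm{Ric}\ge-(n-1)(a(3R/4)+C)^2$. Bishop's volume comparison and (7.2) give
$$\operatorname{area}\Sigma\le C'e^{C'a(3R/4)}=e^{o(\Phi(R))}.$$
By Lemma 4.1(b),
$$|A'|\le(R+2)^{n-1}e^{(n-1)(\Phi(u+1)-\Phi(t))}\operatorname{area}\Sigma.$$

Extend $\Phi$ by zero to negative arguments; it remains convex and non-decreasing. The interval $[t,u+1]$ has length at most $\ell=(D+b)/2+1$, and its right endpoint is at most $R'$. Therefore
$$\Phi(u+1)-\Phi(t)\le\Phi(R')-\Phi(R'-\ell)\le\Phi(R')-\Phi(R-D/2)+(b/2+1)\,a(R/2).$$
The last term is $o(\Phi(R))$ by (7.2). ∎

**Lemma 7.2.** *Suppose $K\le-c(r_x)$ for $r_x\ge r_0$, and put $\delta=1/(1+a(R))$. There is a set $A\subset B_{R-\delta}$ of diameter at most $D$ with*
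$$\log|A|\ge(n-1)\Delta(R,D)-o(\Phi(R)).$$

*Proof.* Choose $z$ with $r_z=R-D/2+r_0+2$. Since $|B(z,1)|\ge\omega_n$, there is $t\in[r_z-1,r_z+1]$ such that $\Sigma=\{r=t\}\cap B(z,1)$ has area at least $\omega_n/2$. For large $R$ we have $r_0\le t\le3R/4\le R-2$. Put
$$A=\{x:\ R-2\delta\le r_x\le R-\delta,\ \ P_tx\in\Sigma\}.$$
Then $\operatorname{diam}A\le2(R-t)+2\le D$. By Lemma 4.1(a),
$$|A|\ge\frac{\delta\,\omega_n}2\Big(\frac{a(r_0)}{2a(R)}\Big)^{n-1}e^{(n-1)(\Phi(R-2\delta)-\Phi(t))}.$$
Moreover,
$$\Phi(R-2\delta)\ge\Phi(R)-2,\qquad\Phi(t)\le\Phi(R-D/2)+(r_0+3)\,a(3R/4).$$
The claim now follows from (7.2). ∎

**Proof of Theorem C(a).** Choose $\lambda_*<\lambda<\Lambda$. For large $R$ and all $D\in[R,2R]$ we have $G(R,D)\ge e^{\lambda\Delta(R,D)}$. Taking $D=R$ and using (7.1), we see that $H$ grows at least exponentially.

We use shells thin enough that $\Phi$ changes by at most $1$ across each. Define $R_j$ by $R_j+\Phi(R_j)=j$, and put $\delta_j=R_{j+1}-R_j$. Then
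$$\frac1{1+a(R_{j+1})}\le\delta_j\le1,\qquad\Phi(R_{j+2})\le\Phi(R_j)+2,\qquad\Phi(R_j)\asymp j.$$
By (7.2), $\log(1/\delta_j)=o(j)$. By Lemma 7.1,
$$\log\mathcal V(R_{j+2},D+b)\le(n-1)\Delta(R_j,D)+o(j)\qquad(R_j\le D\le 2R_j).$$

Apply Proposition 5.2 with $R=R_j$, $\delta=\delta_j$ and $R'=R_{j+2}$. Using $(n-1)(1-q)=q\lambda_*$ and (7.1), we get
$$\int_{R_{j+1}\le r_x\le R_{j+2}}\rho^q\,dV\le\exp\Big(-\frac q2(\lambda-\lambda_*)\Phi(R_j)+o(j)\Big)\,Q^p.$$
The coefficients of $Q^p$ are summable and independent of $\mu$. So Lemma 2.2 applies.

**Proof of Theorem C(b).** Choose $\Lambda<\lambda<\lambda_*$. There are pairs with $R\to\infty$, $R\le D\le2R$ and $G(R,D)\le e^{\lambda\Delta(R,D)}$. Take $A$ and $\delta$ from Lemma 7.2, and put $m=e^{-\lambda\Delta(R,D)}$.

By (7.1) and (7.2), $m\le\delta/(4R)$ for large $R$. Proposition 5.1 gives measures with bounded $Q$ and
$$\log S\ge q(\lambda_*-\lambda)\Delta(R,D)-o(\Phi(R))\to\infty.$$

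**Proof of Theorem C(c).** Hypothesis (N) holds. Apply (a) with the profile $(1+\varepsilon)^2c$ and (b) with the profile $(1-\varepsilon)^2c$. This replaces $\Lambda$ by $\Lambda/(1\pm\varepsilon)$, and a strict inequality persists for small $\varepsilon$. ∎

## 8. Consequences

**Proof of Corollary 1.** We have $H(r)^{-s}\asymp\sum_{j\ge r}H(j)^{-s}$, where the sum is over integers. By Tonelli's theorem, $I(H)$ is finite exactly when
$$\sum_{j\ge1}|B_j|H(j)^{-s}\asymp\sum_{j\ge1}j^{\,w-s\beta}e^{(v-s\lambda)j}$$
is finite. This is the stated condition. When it holds, Theorem A(b)(ii) applies.

Suppose it fails. The function $F(r)=C(1+r)^{\max\{\beta,0\}}e^{\lambda r}$ is submultiplicative, and it dominates $H$ for large $C$. Since $w\ge0$, the same series test gives $I(F)=\infty$. So Theorem A(a) applies. ∎

**Proof of Corollary 2.** Put $\alpha=1+k/2$, so that $\Phi(r)=r^\alpha/\alpha$.

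(a) Write $D=2\tau R$ with $\frac12\le\tau\le1$. Then
$$\Lambda=\lambda\min_{1/2\le\tau\le1}\frac{\max\{1,\,(2\tau)^\alpha/2\}}{1-(1-\tau)^\alpha}.$$
Let $\tau_0=2^{1/\alpha-1}\in(\frac12,1)$. For $\tau\le\tau_0$ the numerator equals $1$, so the quotient decreases. For $\tau\ge\tau_0$ the quotient equals
$$(2\tau)^{\alpha-1}\cdot\frac{\tau}{1-(1-\tau)^\alpha}.$$
This increases, because $1-(1-\tau)^\alpha$ is concave and vanishes at $0$. So the minimum is attained at $\tau_0$, and $\Lambda=\lambda/\theta_k$. Theorem C(c) now gives (a). Also,
$$\theta_k=1-(1-\tau_0)^\alpha>\tau_0^\alpha=2^{-k/2}.$$

(b) Lemma 4.1, applied with $(1\pm\varepsilon)^2c$, gives $\log|B_R|\sim(n-1)\Phi(R)$. For $\lambda<\lambda_*$ it follows that $I(H)\ge|B_R|H(R)^{-s}\to\infty$.

(c) Let $\mu\in\mathcal P_o$ be $\iota$-invariant, and let $T_j=\{j\le r\le j+1\}$ with $j$ large. Suppose $x,y\in T_j$ make an angle of at least $\pi/2$ at $o$. Then $d(P_tx,P_ty)\ge t$ for $0<t\le j$. Lemma 4.2, with $u=j$ and $D=d(x,y)$, therefore gives $d(x,y)\ge2j-2b_0$.

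For each $x\in T_j$, invariance under $\iota$ shows that such points $y$ carry at least half of $\mu(T_j)$. Hence
$$\mu(T_j)^2H(2j-2b_0)\le2Q.$$
By (2.1),
$$\int_{T_j}\rho^q\,dV\le(2Q)^{q/2}\exp\Big(-q\big(2^{k/2}\lambda-\lambda_*-o(1)\big)\Phi(j)\Big).$$
If $2^{k/2}\lambda>\lambda_*$, summing over $j$ gives $S\le C+CQ^{q/2}$. So $E$ is bounded below on these measures. Unboundedness on $\mathcal P_o$ follows from (a). ∎

**Remark 1 (recovering the results of [CFP]).** Under the existence hypothesis of [CFP], the convex function $F=\varepsilon e^{\lambda\Phi}$ lies below $H$ for small $\varepsilon$. Lemma 4.1(b) gives $I(F)<\infty$, since $s\lambda>n-1$. So Theorem A(b)(i) contains both existence theorems of [CFP].

For non-decreasing $c$, the nonexistence hypothesis in Section 1.2 gives $\Lambda\le q\lambda_*/2$, as one sees by taking $D=2R$. Theorem C(b) needs only $\Lambda<\lambda_*$, and it proves unboundedness in the smaller class $\mathcal P_o$.

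**Remark 2 (two more explicit thresholds).** On $\mathbb H^n$, for arbitrary $h$, monotonicity of $H$ gives
$$\Lambda=\liminf_{r\to\infty}\ \frac1r\max\Big\{\log H(r),\ \tfrac12\log H(2r)\Big\}.$$

If $\Phi(r/2)=o(\Phi(r))$, then $\Delta(R,D)\sim\Phi(R)$ uniformly, so $\Lambda=\liminf_{r\to\infty}\log H(r)/\Phi(r)$. For example, when $K\sim-e^{2r}$ the threshold is $\log h\sim\lambda_*e^r$. The nonexistence theorem of [CFP] requires $\log H=O(e^{r/2})$ in this case.

**Remark 3 (removing the constraint).** Suppose $M$ is homogeneous and $H$ is superpolynomial. Any probability measure with $Q<\infty$ has a finite second moment, and hence a barycentre. An isometry moves the barycentre to $o$ without changing $E$. So on $\mathbb H^n$, and on every symmetric space of noncompact type, the ground states obtained above minimize $E$ among all probability measures.
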